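\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{On the classification of filtered twisted planes}
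\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, over any field, the twisted tensor products of $K[x]$ with $K[y]$ whose twisting map does not increase the total degree. These are the graded twisted planes together with all their filtered deformations. Each of them determines a tower of rational surfaces. There are four cases: a family parameterized by infinite towers, a family parameterized by finite towers with two pencils, the algebras with one quadratic relation, and six explicit deformations of the algebras $A(n,d,a)$ of Bances and Valqui.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field. A \emph{twisted plane} is a twisted tensor product of $K[x]$ with $K[y]$ in the sense of~\cite{CSV}, that is, an algebra with two elements $x,y$ such that the monomials $x^iy^j$ form a basis. The twisting map expresses $y^jx^i$ in this basis. Several families appear in~\cite{GGV}. Conner and Goetz~\cite{CG} determined the graded planes that are quadratic. Bances and Valqui~\cite{BV} (see also~\cite{Ba}) considered all graded planes. Besides the quadratic ones they found one particular algebra, a family $A(n,d,a)$, and a last case, which contains a family $B(a,L)$ and which they left open.

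Here we drop the assumption that the twisting map is homogeneous.

\begin{definition}
Let $V_n$ be the span of the $x^iy^j$ with $i+j\le n$. A twisted plane $A$ is \emph{filtered} if $V_mV_n\subset V_{m+n}$ for all $m,n$.
\end{definition}

Every graded plane is filtered, and if $A$ is filtered then $\gr A$ is a graded plane. So the problem is to find the graded planes and all their PBW deformations. Criteria for PBW deformations of twisted tensor products are given in~\cite{SW}, but there one factor has degree zero. In our setting $\gr A$ may need infinitely many relations, and each of them may bring new parameters.

We describe these parameters geometrically. Start with $\PP^2$, a point $o$, and the pencil of lines through $o$. Choose a component $C$ of a member of the pencil which passes smoothly through $o$. Blow up $C^2+1$ other points of $C$, contract $C$ to a new point $o$, and repeat. We call such a sequence a \emph{tower} (Definition~\ref{tower}). The points are chosen freely, and each step imposes one relation on $x$ and $y$. A finite tower can be closed by a \emph{cross}, which is a pair of pencils giving local coordinates at $o$ (Definition~\ref{cross}).

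\begin{main}
Over any field, the filtered twisted planes are exactly the algebras in the following table. In the first two rows, different parameters give different twisting maps.
\end{main}

\begin{center}
CLASSIFICATION TABLE\medskip

\begin{tabular}{|c|c|l|}
\hline
Defining relations & Classification \& parameters & Reference\\ \hline
One for each step & Family $T(\mathbf S)$, & Theorem~\ref{towers}\\
 & $\mathbf S$ an infinite tower & \\ \hline
One for each step, & Family $T(S,f,f')$, a finite & Theorems~\ref{necessity}\\
and~\eqref{crossrel} & nonempty tower with a cross & and~\ref{existence}\\ \hline
$yx=ax^2+bxy+cy^2+l$ & $a,b,c\in K$, $l\in V_1$, & Proposition~\ref{quadratic}\\
 & $Q_k(b,ac)\ne0$ for all $k$ & \\ \hline
(D1)--(D6) in & Deformations of $A(n,d,a)$, & Proposition~\ref{Dexist}\\
Definition~\ref{Dlist} & $a(1-d)\neq0$, $R_k(a,d)\ne0$ for all $k$ & and Theorem~\ref{Dall}\\ \hline
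\end{tabular}
\end{center}
\medskip

The polynomials $Q_k$ and $R_k$ are those of~\cite{BV}, and are recalled in Section~\ref{prelim}. Section~\ref{surfaces} attaches a tower to each filtered plane and settles the infinite towers. Section~\ref{finite} divides the finite towers into two cases. One is treated in Sections~\ref{family} and~\ref{exist}, the other in Section~\ref{smooth}.

Several tools are borrowed. The sheaf $\cB_A$ below is a ring of integer-valued polynomials, and the numbers $d_n$ record the degrees of its factorials in the sense of Bhargava~\cite{Bh}. The steps of a tower act on this ring as affine modifications~\cite{KZ}. Proposition~\ref{balanced} extends the twisting map $a\otimes b\mapsto ab\otimes1+1\otimes ab-a\otimes b$ of~\cite{Nu}. Lemma~\ref{ends} uses point modules~\cite{ATV}, and Section~\ref{exist} uses the correspondence between matrices and sheaves on spectral curves~\cite{BNR}.

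\section{Preliminaries}\label{prelim}

Define $Q_k(b,c)$ by $P_1=Q_1=1$, $P_{k+1}=bP_k+Q_k$ and $Q_{k+1}=Q_k-cP_k$. Put $e=1-d$ and $R_k(a,d)=e^k+d\sum_{j<k}e^j(-a)^{k-1-j}$. We use the following results on graded planes, in Section~\ref{smooth} only.
\begin{enumerate}
\item[(G1)] If $(b,ac)\ne(-1,1)$, a graded plane with $yx=ax^2+bxy+cy^2$ exists if and only if $Q_k(b,ac)\ne0$ for all $k$ \cite[Section 2]{BV}, \cite{CG}.
\item[(G2)] Let $n\ge2$ and $z=x-y$. A graded plane with $zy^kz=0$ for $0\le k\le n-2$ satisfies $zy^{n-1}z=0$, or $(z-ay)^{n+1}=0$ with $a\neq0$, or
\begin{equation}\label{Anda}
d\,zy^{n-1}z=e\,y^nz+a\,zy^n\qquad\text{with }(a,e)\ne(0,0)
\end{equation}
\cite[Lemma 4.3, Proposition 4.6, Remark 5.1 and Proposition 7.2]{BV}.
\item[(G3)] A plane as in (G2) satisfying~\eqref{Anda} exists if and only if $R_k(a,d)\ne0$ for all $k$. It is unique, and is called $A(n,d,a)$ \cite[Theorem 5.3 and Corollary 5.6]{BV}.
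\end{enumerate}

Let $\ep$ be the coordinate of $\PP^1$ and let $\cR=K(\ep)[\lambda]$. The degree of an element of $\cR$ is its degree in $\lambda$. We work with quasi-coherent subsheaves $\cB$ of the constant sheaf $\cR$ on $\PP^1$. We write $\cB_c$ for the stalk at $c$, $\cB_{\le n}$ for the part of degree at most $n$, and $\gr_n\cB=\cB_{\le n}/\cB_{\le n-1}$. Let $\cP$ be the sheaf equal to $\cO[\lambda]$ for $\ep\ne\infty$ and to $\cO[\lambda/\ep]$ for $\ep\ne0$.

\begin{definition}
An \emph{order} is a sheaf of algebras $\cP\subset\cB\subset\cR$ which has the same stalks as $\cP$ at $0$ and $\infty$, and satisfies $H^0(\cB)=K$.
\end{definition}

Every coherent subsheaf of an order has $\chi\le1$. Hence $\cB_{\le n}$ is a vector bundle and $\cB_{\le0}=\cO$. Write $\gr_n\cB\cong\cO(-d_n)$, so that $d_{i+j}\le d_i+d_j$. We call $\cB$ \emph{balanced up to degree $n$} if $d_1=\dots=d_n=1$, that is, if $\chi(\cB_{\le i})=1$ for all $i\le n$. Any larger order then agrees with $\cB$ up to degree $n$. If this holds for all $n$, we call $\cB$ \emph{balanced}.

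For an algebra $F$ generated by $x$ and $y$ we set
\[
X=x+\ep y .
\]
Each $h\in\cR$ gives an $F$-valued rational function $h(X)\in F\otimes K(\ep)$. If it is regular at a rational point $c$, its value there is written $h[c]$. We say that $F$ \emph{admits} $\cB$ if $h(X)$ is regular at $c$ whenever $h\in\cB_c$, for all closed points $c$.

\begin{lemma}
A twisted plane $A$ admits a largest order $\cB_A$.
\end{lemma}

\begin{proof}
Let $(\cB_A)_c$ consist of all $h$ with $h(X)$ regular at $c$. Since $x$ and $y$ are transcendental, $h\mapsto h(X)$ is injective, and the stalks at $0$ and $\infty$ are those of $\cP$. For a global section, $h(X)$ is the constant $h[0]=h[\infty]\in K[x]\cap K[y]=K$.
\end{proof}

If $\cB$ is balanced up to degree $n$, the filtration of $\cB_{\le n}$ splits. So there are $H_0=1$, $H_1=\lambda,\dots,H_n$, with $\deg H_i=i$, which form a basis over $\ep\ne\infty$, while $1,H_1/\ep,\dots,H_n/\ep$ form a basis over $\ep\ne0$. For $i,j\ge1$ with $i+j\le n$ we have
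\begin{equation}\label{table}
H_iH_j=q_{ij}+\sum_{k=1}^{i+j}l_{ij}^kH_k,
\end{equation}
where $q_{ij},l^k_{ij}\in K[\ep]$ have degrees at most $2$ and $1$ in $\ep$. If $F$ admits $\cB$, then $H_i(X)=x_i+\ep y_i$ for $i\ge1$, where $x_i\in K[x]$ and $y_i\in K[y]$ have degree $i$. The coefficient of $\ep$ in the equation for $H_jH_1$ gives
\begin{equation}\label{low}
y^jx\in V_{j+1}\qquad\text{for }j<n.
\end{equation}
Hence all words of length at most $n$ lie in $V_n$.

\begin{proposition}\label{balanced}
Each balanced order is admitted by exactly one twisted plane, and this plane is filtered.
\end{proposition}

\begin{proof}
Uniqueness and the filtered property follow from the derivation of~\eqref{low}. For existence take free generators $x_i,y_i$, $i\ge1$, and put
\[
X_i=x_i+\ep y_i,\qquad \Xi_{ij}=X_iX_j-q_{ij}-\sum_k l^k_{ij}X_k .
\]
Order the words by length and then lexicographically, with $x_1<x_2<\dots<y_1<y_2<\cdots$. The three coefficients of $\Xi_{ij}$ have leading words $x_ix_j$, $y_ix_j$ and $y_iy_j$. The associativity of~\eqref{table} says that
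\[
\Xi_{ij}X_k-X_i\Xi_{jk}=\sum_m l^m_{jk}\Xi_{im}-\sum_m l^m_{ij}\Xi_{mk}.
\]
The four coefficients of this identity resolve the four overlaps $x_ix_jx_k$, $y_ix_jx_k$, $y_iy_jx_k$ and $y_iy_jy_k$. By the diamond lemma~\cite{Be}, the quotient by the coefficients of the $\Xi_{ij}$ has the basis $1,x_i,y_j,x_iy_j$. With $x=x_1$ and $y=y_1$ we have $X_i=H_i(X)$ in this quotient. So $x_i$ and $y_i$ are polynomials of degree $i$ in $x$ and $y$ respectively, and the $x^iy^j$ form a basis.
\end{proof}

\begin{example}
Let $L$ be a quasi-balanced sequence in the sense of~\cite{BV}, so that $L_{r+t}-L_r-L_t\in\{0,1\}$. Then $\kappa_n=\#\{r:L_r<n\}$ satisfies $\kappa_{i+j}-\kappa_i-\kappa_j\in\{0,1\}$. Hence
$H_n=\lambda^n(1+\ep)^{\kappa_n+1-n}(1+a+\ep)^{-\kappa_n}$
defines a balanced order for $a\neq0,-1$. Its commutation relations are those of $B(a,L)$.
\end{example}

\section{Construction of the surfaces associated with a twisting map}\label{surfaces}

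We consider regular projective surfaces $S$ with function field $K(\ep,\lambda)$ and a rational point $o$, such that $\ep$ defines a morphism $\pi\colon U=S\setminus\{o\}\to\PP^1$. The first one is $S_0=\PP^2$, with coordinates $(1:\ep:\lambda)$ and $o=(0:0:1)$. Let $\ell_c$ be the closure of the fibre over $c$, and let $\ell=\ell_0$. A curve is \emph{vertical} if it lies in some $\ell_c$. An integral vertical curve is \emph{admissible} if it passes through $o$ and is regular there. Degrees and Euler characteristics are taken over $K$.

\begin{definition}\label{tower}
A \emph{step} on $S$ is an admissible curve $C\ne\ell_0,\ell_\infty$ with $C^2\ge-1$, together with an effective divisor $Z$ of degree $C^2+1$ on $C\setminus\{o\}$. Blow up each point of $Z$ as many times as its multiplicity, always on the strict transform of $C$. Then contract that strict transform, which is a $(-1)$-curve, to a point. This gives a new pointed surface $S'$. A \emph{tower} is a finite or infinite sequence of steps $(C_i,Z_i)$ leading from $S_0$ to $S_1,S_2,\dots$
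\end{definition}

The contraction is possible by the next lemma and induction. From now on $S=S_r$ is a surface in a tower.

\begin{lemma}\label{strings}
Each connected component of a fibre of $\pi$ is a string $\Gamma_0,\dots,\Gamma_k$ in which consecutive curves cross transversally. Over their common field of constants, $\Gamma_0$ is an affine line, and the others are projective lines with normal bundles of degree at most $-2$. In particular, admissible curves are isomorphic to $\PP^1_K$, and two of them meet only at $o$.
\end{lemma}

\begin{proof}
In a step, a point of multiplicity $m$ in $Z$ produces $m-1$ curves of normal degree $-2$, and a last curve which becomes an affine line when $C$ is removed. If the point is $C\cap\Gamma_1$, the old curves $\Gamma_1,\dots,\Gamma_k$ are attached at the other end of this new string. If $C\cap\Gamma_1\notin Z$, then $\Gamma_1$ becomes an affine line.
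\end{proof}

Define
\[
\cB_S=\pi_*\cO_U,\qquad N(S_0)=2,\qquad N(S')=N(S)+\ell\cdot C .
\]
Then $\cB_S$ is an order, $\cB_{S_0}=\cP$ and $\cB_S\subset\cB_{S'}$. We abbreviate $\cB=\cB_S$ and $N=N(S)$.

We need two other models of $S$. Blow up $o\in S_0$, with exceptional curve $E$, and then perform all the blow-ups of the tower but none of the contractions. This gives a surface $Y$ on which $\pi$ is a morphism with section $E$. The map $\rho\colon Y\to S$ is a composition of blow-ups of rational points over $o$. Let $\cE_0=E,\cE_1,\dots,\cE_r$ be the total transforms of its exceptional curves, and let $R=\sum\cE_i=K_Y-\rho^*K_S$. For a vertical divisor $G$, the coefficient of $E$ in $\rho^*G$ is $\ell\cdot G$. Hence the coefficient $\nu_i$ of $E$ in $\cE_i$ is $\ell\cdot C_{i-1}$ for $i\ge1$, and
\[
\textstyle\sum\nu_i=N-1,\qquad K_S\cdot\ell=-N-1 .
\]
If $\cI$ is coherent and invertible near $o$, the usual formula for a blow-up gives
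\begin{equation}\label{RR}
\chi\Bigl(\rho^*\cI\otimes\cO\bigl(\textstyle\sum m_i\cE_i\bigr)\Bigr)=\chi(\cI)-\sum m_i(m_i-1)/2 .
\end{equation}

A connected negative definite curve whose fundamental cycle has $\chi>0$ can be contracted projectively to a rational singularity \cite[Theorem 27.1]{Li}. Contracting in this way the projective part of each string, we obtain normal surfaces $\bar S$, $\bar U$ and $\bar Y$. We have $H^1(\cO_{\bar S})=H^2(\cO_{\bar S})=0$ and $R^1\pi_*\cO_{\bar Y}=0$, and~\eqref{RR} holds for $\bar Y\to\bar S$. The curve $\rho^{-1}(o)\subset\bar Y$ is connected, contains $E$, and meets every vertical curve. So it supports a $\pi$-ample divisor, obtained by taking coefficients that decrease rapidly with the distance from $E$. Therefore $\bar U$ is affine over $\PP^1$.

\begin{lemma}\label{genus}
If $G$ is an effective divisor on $\bar S$ with $\ell\cdot G\le N$, then $H^1(\cO_G)=0$. If $C\subset\ell_c$ is admissible, then $1\le\ell\cdot C<N$, and $\cB_c\to\cO(C\setminus\{o\})$ is surjective.
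\end{lemma}

\begin{proof}
By duality, $h^1(\cO_G)=h^2(\cO(-G))=h^0(K_{\bar S}+G)$. This is zero because $\ell$ is nef and $(K_{\bar S}+G)\cdot\ell<0$.

Since $C$ is regular at $o$, the divisor $\rho^*C$ is its strict transform plus some of the $\cE_i$. Hence $1\le\ell\cdot C<N$. The image of $C$ in $\bar S$ therefore has $H^1(\cO)=0$, so it is isomorphic to $C$. Surjectivity follows because $\bar U$ is affine over $\PP^1$.
\end{proof}

\begin{lemma}\label{bound}
Let $\cV\subset\cR_{\le N}$ be coherent of rank $N+1$, with $h^0(\cB\cV)\le\chi(\cV)$. Suppose that the reflexive hull of $\cO_{\bar U}\cV$ is $\cO(G)$ with $G\ge0$. Then $1\le\ell\cdot G\le N$.
\end{lemma}

\begin{proof}
The divisor $G$ is vertical. Let $\cI$ be the direct image of $\cO_{\bar U}\cV$ on $\bar S$. It has finite colength in $\cO(G)$ and equals $\cO(G)$ near $o$. So $H^2(\cI)=0$, and
$\chi(\cI)\le h^0(\cI)=h^0(\cB\cV)\le\chi(\cV)$.

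The sheaf $\cL=\cO_{\bar Y}\cV$ is a quotient of $\pi^*\cV$, so $R^1\pi_*\cL=0$. Moreover $\pi_*\cL$ contains $\cV$ and has the same rank. Hence $\chi(\cL)\ge\chi(\cV)$. For suitable integers $m_i$, the sheaf $\cL$ has finite colength in $\rho^*\cI\otimes\cO(\sum m_i\cE_i)$. Now~\eqref{RR} forces $m_i\in\{0,1\}$. Comparing orders along $E$ we get $N=\ell\cdot G+\sum m_i\nu_i$, and $0\le\sum m_i\nu_i\le N-1$.
\end{proof}

\begin{proposition}\label{degrees}
The order $\cB_S$ is balanced up to degree $N-1$. Moreover $d_N=2$ and $\cB_{\le N}=\pi_*\cO_Y(R+E)$.
\end{proposition}

\begin{proof}
We have $\nu_0=1$, and $\nu_i\le\nu_0+\dots+\nu_{i-1}$ by Lemma~\ref{genus}. So every $n<N$ is a sum $\sum_{i\in J}\nu_i$. The subsheaf $\pi_*\cO_Y(\sum_{i\in J}\cE_i)$ of $\cB_{\le n}$ has rank $n+1$, and it has $\chi\ge1$ by~\eqref{RR}. Thus $\chi(\cB_{\le n})=1$.

Next, $d_N\le d_1+d_{N-1}=2$, so $\chi(\cB_{\le N})\ge0$. Lemma~\ref{bound} with $G=0$ excludes $\chi(\cB_{\le N})=1$. Finally, $\pi_*\cO_Y(R+E)\subset\cB_{\le N}$ has full rank and $\chi\ge0$.
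\end{proof}

For an admissible curve $C$ write $\cO(C\setminus\{o\})=K[v]$, and trivialize $\cO_C(C)$ over $C\setminus\{o\}$. A section of $\cO(C)$ near $C\setminus\{o\}$ then has a \emph{polar part} in $K[v]$. The polar parts of the elements of $H^0(S,\cO(C))$ are exactly the polynomials of degree at most $C^2$.

\begin{proposition}\label{key}
Let $\cB_{\le N}\subset\cV\subset\cR_{\le N}$, where $\cV/\cB_{\le N}$ has dimension one and is generated by a germ $\phi\in\cV_c$. Suppose that $h^0(\cB\cV)=1$. Then the polar divisor of $\phi$ near $\pi^{-1}(c)\subset U$ is an admissible curve $C$, and the polar part of $\phi$ has degree $C^2+1$.
\end{proposition}

\begin{proof}
Since $\chi(\cV)=1$, Lemma~\ref{bound} applies, and we keep its notation. By Lemma~\ref{genus} we have $\chi(\cO_G)\ge1$. The sheaf $\cQ=\cI/\cO$ is an invertible $\cO_G$-module, generated by $\phi$ away from $o$, and $H^0(\cQ)=0$.

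Let $\mathfrak m$ be the maximal ideal of $o$. The obstruction to extending a section of $\cQ$ across $o$ is its coboundary in $H^2_o(\cO)$. The coboundary of $\phi$ comes from $H^1(\cB_{\le N})$, and hence from $R^1\rho_*\cO(R+E)$. It is killed by $\mathfrak m$, because $\mathfrak m\,\cO(R+E)\subset\cO(R)$ and $R^1\rho_*\cO(R)=0$. Thus $\mathfrak m\phi\subset\cQ$, and $\cQ$ has colength one in $\cQ+\cO_G\phi$. Consequently
\[
1\le\chi(\cO_G\phi)\le\chi(\cQ+\cO_G\phi)=\chi(\cQ)+1\le1 .
\]
It follows that $\cQ=\mathfrak m\phi$, so $G$ is regular at $o$. All vertical curves of $\bar S$ pass through $o$. Hence $G$ is the image of an admissible curve $C$.

It remains to exclude poles on the projective curves of a string. Let $n_i$ be the pole order of $\phi$ along $\Gamma_i$, so that $n_0\le1$, and put $n_{k+1}=0$. If $i\ge1$ and $n_i>0$, then $\operatorname{div}(\phi)\cdot\Gamma_i=0$ gives $2n_i\le n_{i-1}+n_{i+1}$. This fails at the last index where a positive maximum is attained. So the polar divisor is $C$. Since $\cQ=\mathfrak m\phi$, the polar part has a simple pole at $o$ as a section of $\cO_C(C)$, so it has degree $C^2+1$.
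\end{proof}

\begin{proposition}\label{step}
Let $(C,Z)$ be a step with $C\subset\ell_c$. There is $\phi\in\cR$ of degree $N$ whose polar divisor over $c$ is $C$ and whose polar part has zero divisor $Z$. The order $\cB_{S'}$ is obtained by adjoining $\phi$ to $\cB_c$.
\end{proposition}

\begin{proof}
Since $N(S')>N$, Proposition~\ref{key} applies to $\cV=(\cB_{S'})_{\le N}$. The germ $\phi$ can only have a pole along $C$. A section of $\cO(C)$ has no poles on the new exceptional curves if and only if its polar part vanishes on $Z$. Comparing degrees, the zero divisor is exactly $Z$.

On the blown-up surface, $1/\phi$ is therefore a local equation of $C\setminus\{o\}$. Let $h\in(\cB_{S'})_c$ have a pole of order $m>0$ along $C$. By Lemma~\ref{genus} there is $b\in\cB_c$ which agrees with $h\phi^{-m}$ on $C\setminus\{o\}$. Then $h-b\phi^m$ has a pole of smaller order, and $h\in\cB_c[\phi]$ by induction.
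\end{proof}

Note that $(C,Z)$ determines $\phi$ up to a scalar and an element of $\cB_c$. Let $F_S$ be the largest quotient of $K\langle x,y\rangle$ which admits $\cB_S$. If $\tau$ is a local parameter at $c$, then
\begin{equation}\label{steprel}
F_{S'}=F_S\big/\bigl((\tau\phi)[c]\bigr).
\end{equation}
This is the relation of the step. It involves words of length at most $N$.

\begin{theorem}\label{towers}
Let $A$ be a filtered twisted plane. There is a unique maximal tower with $\cB_{S_i}\subset\cB_A$ for all $i$, called the tower of $A$. If it ends at $S$, then $\cB_A$ and $\cB_S$ agree up to degree $N(S)$. Each infinite tower $\mathbf S$ is the tower of exactly one filtered plane, namely $T(\mathbf S)=\varinjlim F_{S_i}$.
\end{theorem}

\begin{proof}
Suppose that $\cB_S\subset\cB_A$. By Proposition~\ref{degrees}, $(\cB_S)_{\le N}$ has colength $0$ or $1$ in $\cV=(\cB_A)_{\le N}$. A step with $\cB_{S'}\subset\cB_A$ must satisfy $(\cB_{S'})_{\le N}=\cV$. So there is no such step if the colength is $0$. If it is $1$, there is exactly one, by Propositions~\ref{key} and~\ref{step}.

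For an infinite tower $N(S_i)\to\infty$, so $\bigcup\cB_{S_i}$ is balanced and Proposition~\ref{balanced} applies. The algebra $T(\mathbf S)$ maps onto the resulting plane. It is spanned by the $x^iy^j$ by~\eqref{low}, so this map is bijective.
\end{proof}

\section{The case of a finite tower}\label{finite}

In this section and the next, $A$ is a filtered plane whose tower ends at $S$. Let $P=(\ep_1,\lambda_1)$ and $Q=(\ep_2,\lambda_2)$ be independent generic points of $S$. Our constructions commute with purely transcendental extensions, and we extend scalars to $K(P)$, $K(Q)$ or $K(P,Q)$ when needed.

Put $x'=x+\ep_1y$ and $y'=x+\ep_2y$. By specialization, each of the families $x'^iy^j$, $x^iy'^j$ and $x'^iy'^j$, with $i+j\le n$, is a basis of $V_n$. So the left module
\[
M=A_{K(Q)}/A_{K(Q)}(y'-\lambda_2)
\]
has the basis $x^im$, where $m$ is the class of $1$, and the map $A\otimes K(\ep_2)\to M$ is injective.

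Let $\cM$ be the sheaf of those $h$ for which $h(X)m$ is regular and vanishes at $\ep_2$. It is a $\cB$-module, and it contains the ideal $\cJ\subset\cB$ of $Q$. Specializing at $\ep=0$ shows that the $X^im$ with $i\le n$ form a basis of $V_nm\otimes K(\ep)$. Hence
\[
\cM_{\le n}\cong V_nm\otimes\cO(-1),\qquad H^0(\cM)=0,\qquad\chi(\cM_{\le n})=0 .
\]
By Proposition~\ref{degrees}, $\cM_{\le n}=\cJ_{\le n}$ for $n<N$, and $\cM_{\le N}/\cJ_{\le N}$ has dimension one. It is generated by a germ $\phi$ at a point $c\in\PP^1(K(Q))$. Here $c\ne0$, because the $x^im$ are independent.

In the same way, the right module $A_{K(P)}/(x'-\lambda_1)A_{K(P)}$ gives a germ $\phi'$ at a point $c'\in\PP^1(K(P))$, with $c'\ne\infty$.

\begin{lemma}\label{moving}
If $c$ or $c'$ does not belong to $\PP^1(K)$, then $\ell$ is smooth.
\end{lemma}

\begin{proof}
Say $c\notin\PP^1(K)$. Then $c$ is transcendental, so its fibre has not been modified. Apply Lemma~\ref{bound} to $\cV=\cM_{\le N}$. The divisor $G$ is a multiple of $\ell_c$, and it is effective because $\cJ_{\le1}$ generates $\cJ$. So $\ell^2\le N$, and $H^1(\cO_\ell)=0$ by Lemma~\ref{genus}.
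\end{proof}

\begin{lemma}\label{ends}
Let $z=\alpha x-y$ with $\alpha\neq0$. Let $u,u',t$ be nonzero linear forms in $x,y$ with $t\notin Kz$. Suppose that in $\gr A$ we have $zy^kz=0$ for $0\le k\le N-3$, and $u\,t^{N-2}u'=0$. Then $c$ and $c'$ are the points where $X$ is proportional to $u$ and to $u'$ respectively.
\end{lemma}

\begin{proof}
Each $\gr_jM$ has dimension one, and $x$ acts injectively on $\gr M$. Since $d_N=2$,
\[
\gr_N\cJ=\gr_N\cB=\gr_1\cB\cdot\gr_{N-1}\cB=\gr_1\cB\cdot\gr_{N-1}\cM .
\]
So $c$ is the point at which $X$ kills $\gr_{N-1}M$.

No nonzero linear form defined over $K$ kills $\gr_0M$. The hypothesis gives $zx^kz=0$ for $k\le N-3$. So $z$ kills $\gr_jM$ for $1\le j\le N-2$, and $t$ does not. Thus $t^{N-2}u'm$ spans $\gr_{N-1}M$, and $u$ kills it. The argument for $c'$ is symmetric.
\end{proof}

\section{The family $T(S,f,f')$}\label{family}

\begin{definition}\label{cross}
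A \emph{cross} on $S$ is an ordered pair of rational functions $f,f'$ such that $1/f,1/f'$ are local coordinates at $o$, and whose polar divisors are admissible curves $C\ne\ell_0$ and $C'\ne\ell_\infty$. Each function is taken up to a nonzero factor and an additive constant.
\end{definition}

Equivalently, one chooses transversal admissible curves $C\neq\ell_0$ and $C'\neq\ell_\infty$, and effective divisors of degrees $C^2$ on $C\setminus\{o\}$ and $C'^2$ on $C'\setminus\{o\}$. These divisors are the zeros of the polar parts of $f$ and $f'$.

Let $C\subset\ell_c$, let $\tau$ be a local parameter at $c$, and put $p=(\tau f)[c]\in F_S$. Choose $v\in\cB_c$ which agrees with $f'$ on $C\setminus\{o\}$. We define $T(S,f,f')$ as the quotient of $F_S$ by the coefficients of the relation
\begin{equation}\label{crossrel}
p\,f'(X)=p\,v[c].
\end{equation}
The choice of $v$ does not matter: if $h\in\cB_c$ vanishes on $C$, then $fh\in\cB_c$ and $p\,h[c]=0$. When $C$ and $C'$ lie in different fibres, the relation is simply $pp'=0$, where $p'$ is defined from $f'$ as $p$ is from $f$.

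We return to the plane $A$ and assume that $c,c'\in\PP^1(K)$. Put $\cV=\cB_{\le N}+\cM_{\le N}$. If $h$ is a global section of $\cB\cV$, then $h-h(Q)\in H^0(\cM)=0$. So Proposition~\ref{key} applies. The polar divisor of $\phi$ is an admissible curve $C$, and we may take its polar part $\sigma\in K(Q)[v]$ monic of degree $s+1$, where $s=C^2\ge-1$. Similarly $\phi'$ gives $C'$, $s'$ and $\sigma'\in K(P)[v']$.

\begin{theorem}\label{necessity}
If $c,c'\in\PP^1(K)$, then $C\ne C'$. If moreover $N\ge3$, then $A$ satisfies~\eqref{crossrel} for some cross on $S$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the linear form on $A_{K(P,Q)}$ with $\Theta(x'^iy'^j)=\lambda_1^i\lambda_2^j$. It factors through both modules of Section~\ref{finite}. Let $\psi$ be a global section of the $\cB$-module generated by $1$ and the germs $\phi,\phi'$. Then $\Theta(\psi(X))$ has no poles, so it is constant. Its values at $\ep_1$ and $\ep_2$ give
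\begin{equation}\label{CB}
\psi(P)=\psi(Q).
\end{equation}
By Lemma~\ref{genus}, this applies to every $\psi$ with at most simple poles along $C\cup C'$ whose polar parts lie in the ideals generated by those of $\phi$ and $\phi'$.

\emph{The curves are distinct.} Suppose that $C=C'$. The monic greatest common divisor $g$ of $\sigma$ and $\sigma'$ lies in $K[v]$, since its roots are algebraic over both $K(P)$ and $K(Q)$. If $\deg g\le s$, then $g$ is the polar part of a nonconstant $\psi\in H^0(S,\cO(C))$ defined over $K$. This contradicts~\eqref{CB}. Otherwise $\sigma=g$. Since $K$ is a direct summand of $K(Q)$, we can then take $\phi$ defined over $K$. The element $(\tau\phi)[c]\in A$ kills $m$, so it is zero. Then $\phi\in(\cB_A)_c$, contrary to Theorem~\ref{towers}.

\emph{A functional equation.} Let $\kappa=C\cdot C'$. Choose $f_0,\dots,f_s\in H^0(\cO(C))$ with polar parts $1,\dots,v^s$, and choose $f'_0,\dots,f'_{s'}$ similarly. Let $\psi\in H^0(\cO(C+C'))$ be defined over $K$. Let $\sum\alpha_i(Q)v^i$ and $\sum\alpha'_j(P)v'^j$ be the remainders of its polar parts modulo $\sigma$ and $\sigma'$. By~\eqref{CB},
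\[
\psi(P)-\psi(Q)=\sum_i\alpha_i(Q)\bigl(f_i(P)-f_i(Q)\bigr)+\sum_j\alpha'_j(P)\bigl(f'_j(P)-f'_j(Q)\bigr).
\]
In $(K(S)/K)\otimes(K(S)/K)$ this reads $\sum f_i\otimes\alpha_i=\sum\alpha'_j\otimes f'_j$. So there are constants $\gamma_{ij},\gamma_i,\gamma'_j\in K$ with
\begin{equation}\label{alpha}
\alpha_i=\gamma_i+\sum_j\gamma_{ij}f'_j,\qquad\alpha'_j=\gamma'_j+\sum_i\gamma_{ij}f_i .
\end{equation}
Substituting back, we obtain
\begin{equation}\label{psi}
\psi=\sum\gamma_{ij}f_if'_j+\sum\gamma_if_i+\sum\gamma'_jf'_j+\text{constant}.
\end{equation}
Since $H^1(\cO(C'))=0$, the polar part of $\psi$ along $C$ can be any polynomial of degree at most $s+\kappa$. So~\eqref{alpha} shows:
\begin{itemize}
\item[$(*)$] for $k\le s+\kappa$, the remainder of $v^k$ modulo $\sigma$ has coefficients in $H^0(\cO(C'))$.
\end{itemize}

\emph{The curves are transversal.} Fix $\psi$ with polar part $v^{s+1}$ along $C$, so that $\sigma=v^{s+1}-\sum\alpha_i(Q)v^i$. As a section of $\cO(C+C')$, it vanishes at $o$ to order exactly $\kappa-1$ on $C$. The same then holds on the scheme $C\cap C'$, which has length $\kappa$, and hence on $C'$. So its polar part along $C'$ has degree $s'+1$, and subtracting $\sum\alpha_j'(P)v'^j$ from it gives a constant multiple of $\sigma'$.

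The matrix $(\gamma_{ij})$ is nonzero by~\eqref{psi}, so $s,s'\ge0$. Let $s-\iota$ be the index of its last nonzero row, and $s'-\iota'$ that of its last nonzero column. The section $f_i$ vanishes to order $s-i$ at $o$ on $C$, and similarly for $f'_j$. Restricting~\eqref{psi} to $C\cap C'$ gives
\[
\iota+\iota'\le\kappa-1 .
\]
On the other hand, multiply repeatedly by $v$ modulo $\sigma$. For $0\le l\le\iota$, the last nonconstant coefficient in the remainder of $v^{s+1+l}$ is $\alpha_{s-\iota}$ plus a constant, in position $s-\iota+l$. Hence the remainder of $v^{s+2+\iota}$ has a coefficient in $\alpha_{s-\iota}^2+H^0(\cO(C'))$. This coefficient has a double pole along $C'$, so $\iota\ge\kappa-1$ by~$(*)$. By symmetry $\iota'\ge\kappa-1$. Therefore $\kappa=1$ and $\iota=\iota'=0$.

\emph{The relation.} If $s,s'\ge1$, the Hodge index theorem gives $s=s'=1$ and $C\equiv C'$. On a rational surface this means that $C-C'$ is the divisor of a function. That function is a unit of $\cR$, so it lies in $K(\ep)$. Then $C$ is a whole fibre, $\ell^2=1$ and $N=2$.

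So for $N\ge3$ the matrix $(\gamma_{ij})$ has a single row or a single column. Write $\sum\gamma_{ij}f_i\otimes f'_j=f\otimes f'$. Since $\kappa=1$ and $\iota=\iota'=0$, the pair $(f,f')$ is a cross. By~\eqref{alpha} and~\eqref{psi}, $\sigma$ is the polar part of $f\cdot(f'-f'(Q))$ along $C$. Hence $p\,v[c]-p\,f'[\ep_2]$ kills $m$. This element lies in $A\otimes K(\ep_2)$, so it is zero, which is~\eqref{crossrel}.
\end{proof}

\section{Existence of twisting maps for the family $T(S,f,f')$}\label{exist}

\begin{theorem}\label{existence}
For every cross on the last surface $S$ of a finite tower, $T=T(S,f,f')$ is a filtered twisted plane. Its tower is the given one, and it determines the cross.
\end{theorem}

\begin{proof}
Let $C\subset\ell_c$ and $C'\subset\ell_{c'}$. The functions $f$ and $f'$ have degrees $k=\ell\cdot C$ and $k'=\ell\cdot C'$. The form $\frac{df}{f}\wedge\frac{df'}{f'}$ has order $N-1-k-k'$ along $E$, and it has at most a simple pole there. So $k+k'\le N$.

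\emph{The monomials span.} For $i<k'$, the function $H_i$ is constant on $C$. Indeed, if $c=\infty$ then $C=\ell_\infty$ and $k'=1$, so there is nothing to prove. Otherwise $fH_i$ has degree less than $N$, and $H^1(\cB_{\le N-1})=0$. So the polar part of $fH_i$ is that of an element of $H^0(\cO(C))$, and has degree at most $C^2$. The polar part of $f$ already has degree $C^2$, which proves the assertion.

For $1\le i<k'$ put $g_i=(H_i-H_i|_C)/(\ep-c)$. Then $p\,g_i(X)$ has no pole, so it equals $p\,y_i$. Put also $g_0=y_0=1$. Since $v[c]$ commutes with $p$, relation~\eqref{crossrel} gives $p\,f'(X)^j=v[c]^jp$. Hence
\[
w_{i+jk'}:=p\,(f'^jg_i)(X)=p\,f'[\infty]^j\,y_i
\]
is constant, and lies in $p\,K[y]_{\le i+jk'}$. The $f'^jg_i$ form a basis of $\cR$ with one element in each degree. So $w_nx$ and $w_ny$ are combinations of $w_0,\dots,w_{n+1}$. It follows that $p$ times any word of length $n$ lies in $p\,K[y]_{\le n}$.

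We may take $(\ep-c)f$, or $f$ if $c=\infty$, as $H_k$. Since $c\ne0$, we get $p=\alpha x_k+\beta y_k$ with $\beta\ne0$. We now show by induction that $y^jx\in V_{j+1}$. For $j<k$ this is~\eqref{low}. For $j\ge k$ it follows from
\[
\beta\,y_ky^{j-k}x=p\,y^{j-k}x-\alpha\,x_ky^{j-k}x\in V_{j+1}.
\]
So all words of length $n$ lie in $V_n$.

\emph{The monomials are independent.} Extend scalars to $K(\xi,\eta)$. Let $P_*\in\ell_0$ and $Q_*\in\ell_\infty$ be given by $\lambda=\xi$ and $\lambda/\ep=\eta$. The values $f(P_*)$ and $f'(Q_*)$ are polynomials of degrees $k$ in $\xi$ and $k'$ in $\eta$. So the curves
\[
\Sigma=\{f=f(P_*)\},\qquad\Sigma'=\{f'=f'(Q_*)\}
\]
are generic members of pencils containing $C$ and $C'$. They are projective lines in $U$, of degrees $k$ and $k'$ over $\PP^1$, and they cross at a single point. That point is generic over $K$, so it does not lie over $c$.

On $\Gamma=\Sigma\cup\Sigma'$ the line bundle $\cO(-P_*)$ has no cohomology. Hence $\mathcal G=\cO_\Gamma(\pi^*\infty-P_*)$ satisfies $\pi_*\mathcal G=W\otimes\cO$, where $W=H^0(\mathcal G)$. The formula
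\[
\lambda w=w\cdot x+\ep\,(w\cdot y)
\]
defines right actions of $x$ and $y$ on $W$, under which $h(X)$ is multiplication by $h$. Thus $W$ is an $F_S$-module.

We check~\eqref{crossrel} on $W$. The section $w\cdot p$ agrees with $\tau fw$ on the fibre over $c$. As $f$ is constant on $\Sigma$, this section has $k$ zeros on $\Sigma$, where $\mathcal G$ has degree $k-1$. So it vanishes on $\Sigma$, and $w\cdot pf'(X)=f'(Q_*)\,w\cdot p$. Moreover $f\cdot(v-f'(Q_*))$ is regular on $\Gamma$ over $c$, because the only pole of $f$ is the simple point $\Sigma'\cap C$. So $w\cdot p\,v[c]=f'(Q_*)\,w\cdot p$ as well, and $W$ is a $T$-module.

Both $\ep$ and $\lambda-\xi$ belong to $W$, so $\ep\cdot x=\xi\ep$. The linear form $\omega(w)=(w/\ep)(Q_*)$ satisfies $\omega(w\cdot y)=\eta\,\omega(w)$. Hence $\omega(\ep\cdot x^iy^j)=\xi^i\eta^j$, and the $x^iy^j$ are linearly independent in $T$.

\emph{The parameters are determined.} Suppose that the tower of $T$ had a further step, with curve $C''$ and germ $\phi$. Then $\phi$ would preserve $\pi_*\mathcal G$, so it would be regular on $\Gamma$ over the corresponding point. But one of $f,f'$ restricts to a nonconstant function on $C''$. So $\Gamma$ meets $C''$ at a generic point, where $\phi$ has a pole. Hence the tower ends at $S$.

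Now use the notation of Section~\ref{finite} for $T$. By~\eqref{crossrel}, the germ $f\cdot(v-f'(Q))$ belongs to $\cM$. Its polar part is that of a germ of degree at most $N$. To see this, take $v=f'$ if $C$ and $C'$ lie in different fibres, and use Proposition~\ref{step} over $K(Q)$ otherwise. That germ generates $\cM_{\le N}/\cJ_{\le N}$. So $T$ determines $C$ and the zeros of this polar part. The zeros algebraic over $K$ determine $f$, and the remaining one determines $f'$.
\end{proof}

\section{The remaining cases: quadratic algebras and deformations of $A(n,d,a)$}\label{smooth}

\begin{proposition}\label{quadratic}
If $l\in V_1$ and $Q_k(b,ac)\ne0$ for all $k$, the single relation $yx=ax^2+bxy+cy^2+l$ defines a filtered twisted plane. Every filtered plane with empty tower is of this form.
\end{proposition}

\begin{proof}
The leading form of the relation is a multiple of a square exactly when $(b,ac)=(-1,1)$, in which case $Q_2=0$. Suppose that it is not. After extending scalars and changing generators, it becomes $\alpha u'u+\beta uu'+\gamma u^2$ with $(\alpha,\beta)\ne(0,0)$. For a suitable order, its leading word has no overlap with itself. So the words of length at most $n$ span a space of dimension $\binom{n+2}2$, for every $l$. By (G1), the $x^iy^j$ with $i+j\le n$ are a basis of this space for all $n$ if and only if no $Q_k(b,ac)$ vanishes.

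Let $A$ have empty tower, so that $N=2$. If the leading form of its quadratic relation were a square, Lemma~\ref{ends} would show that the two points of Section~\ref{finite} are equal and rational. Then $C=C'$, contrary to Theorem~\ref{necessity}. So the previous paragraph applies, and by dimension the quadratic relation defines $A$.
\end{proof}

In the rest of this section $n\ge2$, $z=\alpha x-y+\beta$ with $\alpha\ne0$, and $w=zy^{n-1}z$. We consider three sets of relations:
\begin{gather}
zy^kz=\mu_kz\qquad(0\le k\le n-2),\label{I}\\
z^2=0,\quad zyz=\mu z,\quad zy^2z=\mu(yz+zy)-\mu^2\qquad(n=4,\ \mu\ne0),\label{II}\\
z^2=\mu z+\mu'\qquad(n=2).\label{III}
\end{gather}
Order the words in $y,z$ by the number of letters $y$, then by length, then lexicographically with $z>y$. In each set the overlaps $zy^kzy^lz$ resolve. For~\eqref{II}, the right side of the third relation multiplied by $z$, $yz$ and $y^2z$ reduces to $0$, $\mu zy^2z$ and $\mu w+\mu^2yzy-\mu^3y$, and these are invariant under reversal. Let $F$ be the algebra defined by one of the three sets. It has as a basis the words containing no $zy^kz$ with $k\le n-2$.

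\begin{lemma}\label{scroll}
If $\ell$ is smooth on $S$ and $N=n+1\ge3$, then $F_S$ is defined by~\eqref{I}, \eqref{II} or~\eqref{III}, for a suitable $z$.
\end{lemma}

\begin{proof}
The multiplicity of $\ell$ at $o\in S_{i+1}$ is $\ell\cdot C_i$, and a singularity of $\ell$ persists in later steps. So $\ell\cdot C_i=1$ for all $i$. Hence $\ell^2=i+1$ and $N=i+2$ on $S_i$, and $S=S_{n-1}$.

Let $C_0=\ell_c$ and $\tau=\ep-c$. The first relation is a quadratic polynomial in $x+cy$, which settles the case $n=2$. Let $n\ge3$. Then $C_1$ is the last exceptional curve over a rational point of $Z_0$. Translate $\lambda$ so that the other point of $Z_0$, possibly the same one, is $0$. Then $X=z+\tau y$ with $z^2=\mu_0z$; we may rescale $z$ at the end. The surface $S_1$ is a Hirzebruch surface ruled by $f=\lambda/\tau$, and $C_1$ is the polar divisor of $f$.

A step along the polar divisor $\Phi$ of $f$ is an elementary transformation of this ruling. Suppose that $F_{S_i}$ is defined by $zy^kz=\mu_kz$ for $k<i$, and that $C_i=\Phi$. The relation~\eqref{steprel} is $(\tau fh)[c]=z\,h[c]=h[c]\,z$ for some $h\in\cB_c$. It has length at most $i+2$, so it is a combination of $z$ and $zy^iz$. It is nonzero by~\eqref{low}, and $z\ne0$ in a plane. Since $F_{S_{i+1}}$ maps onto the plane obtained by continuing with such steps forever, the relation is $zy^iz=\mu_iz$.

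Now suppose that $C_i\ne\Phi$ for the first time, with $i\ge2$. The Hodge index theorem gives $C_i^2=-j$ with $j\in\{0,1\}$, so $C_i$ is a minimal section. Then $\ell\sim C_i+(j+1)\Phi$ and $\ell^2=j+2$. Hence $j=1$, $i=2$ and $\ell_c=C_2+2\Phi$. On $S_3=\PP^2$ the curve $\ell$ is a conic, so no further step has $\ell\cdot C=1$, and $n=4$.

The function $u=\tau f^2$ is regular over $c$, and vanishes on $C_2$ but not on $\Phi$. Since $u(X)=z^2/\tau+yz+zy+\tau y^2$, we get $z^2=0$. Let $\mu=\mu_1$. Then $f\cdot(u-\mu)$ has degree $3<N(S_2)$, and its value at $X$ is regular at $c$ in any plane admitting $\cB_{S_2}$. So it lies in $(\cB_{S_2})_c$. Therefore $u=\mu$ on $\Phi$, and $\mu\ne0$. The germ of the step is $(u-\mu)^2/\tau$. Its relation is $(yz+zy-\mu)^2=0$, which is the last one in~\eqref{II}.
\end{proof}

\begin{definition}\label{Dlist}
Let $e=1-d$, $ae\ne0$ and $R_k(a,d)\ne0$ for all $k$. Let $g\in K[y]$ be monic of degree $n$, and let $\gamma,\gamma'\in K$. We define six families of algebras by the following relations.
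\begin{enumerate}
\item[(D1)] \eqref{I} with all $\mu_k=0$, and $e\,gz+a\,zg+\gamma z=d\,w$.
\item[(D2)] \eqref{I} and $gz=zg$. Here $(a,d)=(-1,0)$.
\item[(D3)] \eqref{II} and $gz=zg$. Here $(a,d)=(-1,0)$.
\item[(D4)] \eqref{I} and $e\,[g,z]=d\,(w-\mu zh)$. Here $a=-e$, $n=2\delta$, $\mu\ne0$, $h\in K[y]$ is monic of degree $\delta$, $g=h^2+\gamma h$, and $\mu/h=\sum_{k\ge0}\mu_ky^{-k-1}$ with $\mu_{n-1}=0$.
\item[(D5)] \eqref{III} and $e\,[g,z]=d\,z[y,z]$. Here $a=-e$.
\item[(D6)] \eqref{III} and $e\,(gz+zg-\mu g)=d\,(w+\mu'y)+\gamma z+\gamma'$. Here $a=e$.
\end{enumerate}
\end{definition}

The condition $\mu_{n-1}=0$ in (D4) only fixes the constant term of $h$. For $u\in K[y]$ we will use
\begin{equation}\label{Psi}
\Psi(u)=zuz-\res(\mu u/h)\,z-\res(u/h^2)\,w,
\end{equation}
where $\res$ is the coefficient of $y^{-1}$ in the expansion at infinity. When the last relation is written as $r=0$, we set
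\[
r_i=a\,zy^ir-e\,ry^iz\in F\qquad(0\le i\le n-2).
\]

\begin{proposition}\label{Dexist}
The algebras \textup{(D1)--(D6)} are filtered twisted planes. After rescaling $x$, their associated graded algebra is $A(n,d,a)$. The words $y^i$ and $y^i(zy^{n-1})^kzy^j$, with $j<n$, form a basis of each of them and of $A(n,d,a)$.
\end{proposition}

\begin{proof}
The leading word of $r$ is $zy^n$. The only new overlaps are the $zy^izy^n$. Such an overlap resolves if $r_i$ is a combination of $r$, $yr$, $ry$ and the $zy^lr$ with $l<i$, where $yr$ and $ry$ occur only if $i\geq2$.

In (D1) and (D6) we have $r_i=0$. In (D2) and (D3) we have $r_i=-[g,zy^iz]$, which is a multiple of $r$ or of $yr+ry$. In (D5) we have $r_0=-e\mu r$. In (D4),
\[
r_i=-ed\mu\,\Psi(y^ih)-e\mu_i\,r .
\]
Here $\Psi$ vanishes in degrees less than $n$, and $e\Psi(y^lg)=zy^lr$ for $l\le\delta-2$. Division by $g$ expresses $\Psi(y^ih)$ in terms of the $zy^lr$ with $l\le i-\delta$.

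So the given words form a basis. There are $m+1$ of them of length $m$, and reductions do not increase length. The associated graded algebra is therefore (D1) with $g=y^n$ and $\gamma=0$. This algebra maps onto $A(n,d,a)$ by (G3), and has the same Hilbert series.
\end{proof}

\begin{theorem}\label{Dall}
Let $A$ have a finite tower with $N=n+1\ge3$. If one of the points $c,c'$ of Section~\ref{finite} is not in $\PP^1(K)$, then $A$ is one of \textup{(D1)--(D6)}.
\end{theorem}

\begin{proof}
By Lemmas~\ref{moving} and~\ref{scroll}, $A$ is a quotient of one of the algebras $F$. Rescale $x$ and apply (G2) to $\gr A$. The first two alternatives have the form $u\,t^{n-1}u'=0$. So does~\eqref{Anda} when $ae=0$, since it then reads $(y-\frac dez)^nz=0$ or $z(y-\frac1az)^n=0$. Lemma~\ref{ends} excludes all of these. Thus $\gr A=A(n,d,a)$ with $ae\ne0$.

Let $K[y,\tilde y]$ act on $F$ by $y^i\tilde y^j*b=y^iby^j$. The relation~\eqref{Anda} lifts to a relation
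\[
r=q*z+p(y)-d\,w,\qquad q=\sum q_{ij}y^i\tilde y^j=ey^n+a\tilde y^n+\text{lower terms},\qquad\deg p\le n .
\]
It suffices to show that $r$ is as in Definition~\ref{Dlist}. The words of Proposition~\ref{Dexist} form a basis of $A$. Division by $q$ therefore gives:
\begin{itemize}
\item[$(**)$] a combination of the words $y^i$, $y^izy^j$, $y^iwy^j$ of length at most $2n$ vanishes in $A$ only if it has the form $t*r$ with $t\in K[y,\tilde y]$.
\end{itemize}

\emph{Case~\eqref{I}, first reduction.} Write $\varphi_m=zy^mz$ and $q=\sum y^iq_i(\tilde y)$. For $0\le j\le n-2$, the equation $zy^jr=0$ reads
\begin{equation}\label{left}
\sum_{i=0}^n\varphi_{i+j}\,q_i(y)+zy^jp-d\mu_jw=0 .
\end{equation}
By induction, $\varphi_{n+j}$ is equal in $A$ to an element of $zK[y]+wK[y]$ of length at most $n+j+1$. Symmetrically, it is equal to an element of $K[y]z+K[y]w$ of length at most $n+j+1$. By~$(**)$ the difference is $t_j*r$ with $\deg t_j<n$, and $t_jq$ has no mixed monomial. The leading form of $t_jq$ shows that $t_j$ is constant.

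If some $t_j\ne0$, then $q$ has no mixed monomial and $p=0$. Otherwise $\varphi_m\in Kz+Kw$ for all $m\le2n-2$. The terms of~\eqref{left} in $wK[y]$ then show successively that $q_{n-1},\dots,q_1$ are constant. The terms in $zK[y]$ show that $\mu_jq_0+y^jp$ is constant. If $n\ge3$, the values $j=0,1$ give $\mu_0=\mu_1=0$ and then $p=0$.

So in all cases $r=g_1z+zg_2+p-dw$ with $g_1,g_2\in K[y]$. Put $\Delta=ag_1-eg_2$, which has degree less than $n$.

If $p\ne0$, then $n=2$, and both $\mu_0g_2+p$ and $\mu_0g_1+p$ are constant. For $\mu_0\ne0$ this gives (D6). For $\mu_0=0$, the equation $r_0=z\Delta z+(a-e)pz=0$ shows that $a=e$ and that $\Delta$ is constant. This is again (D6).

\emph{Case~\eqref{I} with $p=0$.} The equation $r_i=0$ reads
\begin{equation}\label{Ei}
zy^i\Delta z=\mu_i\bigl(e\,g_1z-a\,zg_2+(a-e)d\,w\bigr).
\end{equation}
Let $\delta=\deg\Delta$. If $\delta\ge1$, the left side is nonzero for $i=n-1-\delta$, so $\mu_{n-1-\delta}\ne0$. Hence, if all the $\mu_i$ vanish, $\Delta$ is constant and we have (D1).

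Otherwise let $\mu=\mu_j$ be the first nonzero one. Then $j+\delta\le n-1$, so the relation~\eqref{Ei} for $i=j$ is a multiple of $r$ by~$(**)$. The words $y^nz$ and $zy^n$ give $a=-e$. Using $r=0$, the equations~\eqref{Ei} become
\begin{equation}\label{Ei2}
zy^i\Delta z=-ed\mu_i\,w\qquad(0\le i\le n-2).
\end{equation}
If $\Delta=0$, then $d=0$ and we have (D2).

Let $\Delta\ne0$. Then $j<\delta$, since for $i=j-\delta$ the left side would be a nonzero multiple of $z$. Taking $i=n-1-\delta$ gives $d\ne0$. Taking $i=j$ then gives $j+\delta=n-1$ and $\Delta=-ed\mu h$ with $h$ monic. By~\eqref{Ei2}, $\varphi_m\in Kz+Kw$ for $m\le n+\delta-2$. But $zy^jg_1z=\mu(dw-zg_2)\notin Kz+Kw$. Hence $j=\delta-1$ and $n=2\delta$.

The map~\eqref{Psi} vanishes in $A$ in degrees less than $\delta$. By~\eqref{Ei2} and induction, it vanishes in all degrees at most $n+\delta-2$. So the $\mu_k$ are the coefficients of $\mu/h$, and the coefficient of $y^{-n}$ in $\mu/h$ is zero. Put $g=g_1/e$. For $l\le\delta-2$ we have $zy^lgz=0$, so $\res(y^lg/h)=\res(y^lg/h^2)=0$. This means that $g\in h^2+Kh+K$, and we have (D4).

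\emph{Case~\eqref{III}.} Over a splitting field, a translation of $z$ reduces this to~\eqref{I}. For $n=2$, the families (D2) and (D4) are contained in (D5). For fixed $(a,d)$, the relations $r$ of (D5) form an affine space defined over $K$ which is unchanged when $z$ is translated, and the same holds for (D6). So these cases descend to $K$.

There remains (D1) with $(z-\theta)^2=0$ and $\theta\notin K$, which occurs only in characteristic $2$. The coefficient of $y^2$ in $r$ is then $(a+e)\theta$, and it lies in $K$. So $a=e$, and the relation belongs to (D6).

\emph{Case~\eqref{II}.} Rescale $z$ so that $\mu=1$. This changes $d$ only by a nonzero factor relative to $a$ and $e$. In $F$ we have
\begin{align*}
zr&=\sum_j(q_{1j}z+q_{2j}\varphi_2+q_{3j}w)y^j+e\varphi_4+zp,\\
zyr&=\sum_j(q_{0j}z+q_{1j}\varphi_2+q_{2j}w+q_{3j}\varphi_4)y^j+e\varphi_5+zyp-dw,
\end{align*}
with $\varphi_2=yz+zy-1$, and there are symmetric formulas for $rz$ and $ryz$. So $r_0$ has length at most $5$, and $r_1$ has length at most $6$. By~$(**)$, $r_0\in Kr$. The operator $b\mapsto a\,zb-e\,bz$ is nilpotent, so $r_0=0$ in $F$.

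After eliminating $\varphi_4$, statement~$(**)$ also gives $r_1=t*r+t'zr$ in $F$, with $\deg t\le1$ and $t'\in K$. The words $y^4zy$ and $yzy^4$ show that $t$ is constant. The words $wy$ and $yw$ give $q_{21}=q_{12}=0$. Now $r_0=0$ says that
\[
p=p_0-q_{11}y,\quad aq_{30}=eq_{03},\quad aq_{20}=eq_{02},\quad a(q_{10}+p_0)=e(q_{01}+p_0),
\]
with $p_0\in K$. The words $zy^4$ and $y^4z$ in $r_1$ then give $t=a=-e$.

Consequently $r=e[g,z]+r'$, where $g$ is monic and $r'$ is a combination of $z$, $\varphi_2$, $w$ and $yzy-y=\varphi_2y^2z-w$. Thus $r'\in zFz$, so $zyr'=r'=r'yz$ and $r_1=a(r+r')$. This gives $ar'=t'zr$. The word $\varphi_4$ occurs in $zr$ but not in $r'$. Hence $r'=0$, and we have (D3).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The algebras in the table are filtered planes by Theorems~\ref{towers} and~\ref{existence} and Propositions~\ref{quadratic} and~\ref{Dexist}. The two theorems also show that the parameters in the first two rows are determined by the twisting map.

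Conversely, let $A$ be a filtered plane. If its tower is infinite, Theorem~\ref{towers} applies. If it is empty, Proposition~\ref{quadratic} applies. Otherwise $N\ge3$. If $c,c'\in\PP^1(K)$, then $A$ is a quotient of some $T(S,f,f')$ by Theorem~\ref{necessity}. The two algebras are equal, because the $x^iy^j$ form a basis of both. In the remaining case Theorem~\ref{Dall} applies.
\end{proof}

\begin{example}
Take the first two steps in different fibres $\ell_{c_1}$ and $\ell_{c_2}$, and put $z=x+c_1y$ and $u=x+c_2y$. Then $F_{S_2}$ is defined by an arbitrary quadratic equation for $z$ and an arbitrary cubic equation for $u$. For instance, it can be the group algebra of $\mathrm{PSL}_2(\mathbb Z)$. A rational point of $Z_i$ always gives an admissible curve with self-intersection $0$ on $S_{i+1}$. So the tower can be continued forever, with a free parameter at each step. Thus this group algebra has a family of quotients, indexed by $K^{\mathbb N}$, which are pairwise distinct filtered planes.

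If instead $z^2=u^3=0$, then the functions
\[
f=\frac{\lambda^3}{(\ep-c_1)^2(\ep-c_2)},\qquad f'=\frac{\lambda^2}{(\ep-c_1)(\ep-c_2)}
\]
form a cross on $S_2$, and $T(S_2,f,f')=K\langle z,u\rangle/(z^2,u^3,zuzu^2)$. This is a graded plane in the case left open in~\cite{BV}. It is finitely presented, so it has the extension property, contrary to the conjecture in the table of~\cite{BV}.
\end{example}

\begin{remark}
Nothing is lost by giving $x$ and $y$ the same degree. For weights $0<\deg x<\deg y$, a filtered plane satisfies $yx=(bx+c)y+h(x)$, so it is an Ore extension of $K[x]$. The opposite inequality is symmetric. Hence the Main Theorem completes the classification for all positive weights.

We have classified twisting maps. We do not decide when two of these planes are isomorphic as abstract algebras, nor which of the algebras $T(\mathbf S)$ are simple.
\end{remark}

\end{document}
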